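\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\title{The optimal rate of convergence of the TCP window size process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ind}{\mathds{1}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
  The TCP window size process grows at unit speed and, at rate $x+a$, is
  multiplied by a random factor $Q\in[0,1)$. We determine its speed of
  convergence for every $a\geq0$ and every law of $Q$. The worst-case distance
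  to equilibrium has the same exact order $t^re^{-\gamma t}$ in total variation
  and in every Wasserstein distance $W_p$, $1\leq p<\infty$. The numbers
  $\gamma$ and $r$ are given by the poles of an explicit continued fraction;
  when there is no pole, the convergence is faster than any exponential. We
  also prove that $\gamma^2\geq a^2\kappa^2+9\kappa/16$, where
  $\kappa=1-\dE Q$. For the standard process ($a=0$, $Q=1/2$) we prove that
  $\gamma\geq3/2$, whereas the known rate in $W_p$ was about $0.12/p$.
\end{abstract}

{\footnotesize\noindent\textbf{AMS-MSC.} 60J25 ; 60K30 ; 47D07 ; 68M12}

\section{Introduction}

A TCP connection enlarges its congestion window steadily while packets get
through, and cuts it by some factor when a loss is detected. When losses are
rare, the rescaled window is a piecewise deterministic Markov process
$X=(X_t)_{t\geq0}$ on $[0,\infty)$, see \cite{DGR,GRZ}. We consider the version
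with generator
\begin{equation}\label{eq:L}
  Lf(x)=f'(x)+(x+a)\int_0^1(f(hx)-f(x))\,H(dh),
\end{equation}
where $a\geq0$ and $H$ is a probability measure on $[0,1)$. The choice $a=0$,
$H=\delta_{1/2}$ is called below the \emph{real TCP process}.

Chafa\"\i, Malrieu and Paroux \cite{CMP} showed by coupling that the process
contracts the $W_1$ distance at rate $a\kappa$, where $\kappa=\int(1-h)\,H(dh)$.
For $a=0$ they obtained a bound of order $1/t$, and they asked for an
exponential rate, for $W_p$ and for total variation. Bardet, Christen, Guillin,
Malrieu and Zitt \cite{BCGMZ} answered these questions for the real TCP process.
They reach any rate below $\lambda/p$ in $W_p$ and below $2\lambda/3$ in total
variation, with $\lambda\approx0.12$. Their simulations indicate a rate near
$1.6$ for $W_1$, but only $0.5$ for the coupling itself. Monmarch\'e \cite{Mon}
proved exponential decay of the entropy when $a=0$ and $H$ is a Dirac mass, and
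Cloez \cite{Clo} studied the Wasserstein curvature of such processes. Spectral
gaps for the related growth-fragmentation equations are obtained in
\cite{MS,CGY}. For a constant division rate the leading eigenvalues are explicit
\cite{GBWZ}. To our knowledge, the optimal rate for \eqref{eq:L} had not been
identified.

The purpose of this paper is to find this rate for all $a$ and $H$, to show that
it does not depend on the distance, and to bound it from below explicitly. The
lower bounds do not come from a coupling. We use instead a weighted sum of
squares of the moments of $X_t$ about a suitable point. The weights make the
leading part of the moment equations skew-symmetric, and moving the point away
from the origin produces dissipation. This is in the spirit of the analytic
deformations used to locate resonances \cite{AC}. The passage from moments to
distances relies on a spectral expansion, of the kind used in \cite{MS,GBWZ}.

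Section \ref{se:results} fixes the notations and states the results. Section
\ref{se:moments} contains the estimates on moments. Section \ref{se:semigroup}
deals with the semigroup and completes the proofs.

\section{Notations and main results}\label{se:results}

Let $Q,Q_1,Q_2,\ldots$ be independent with law $H$, and set
\[
  \kappa_n=\int(1-h^n)\,H(dh),\qquad \kappa=\kappa_1,\qquad
  \Lambda(x)=\frac{x^2}{2}+ax.
\]
We write $P_t$ for the transition kernel, so that $\nu P_t$ is the law of $X_t$
when $X_0$ has law $\nu$. Starting from $x$, there is no jump before time $t$
with probability $e^{\Lambda(x)-\Lambda(x+t)}$, and the process stays in
$[0,x+t]$ up to that time. In particular Dynkin's formula applies to every $C^1$
function. The total variation norm of a complex measure $m$ is
$\|m\|=|m|([0,\infty))$. For two laws with distribution functions $F$ and $G$,
the Wasserstein distance of order $p$ satisfies
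$W_p^p=\int_0^1|F^{-1}(u)-G^{-1}(u)|^p\,du$. The constants $c,C>0$ may change
from line to line, and never depend on time or on the initial laws.

Let $\Sigma$ be the set of $\lambda\in\dC\setminus\{0\}$ for which the equation
$Lf=-\lambda f$ has a nonzero bounded $C^1$ solution, and let
\[
  \gamma=\inf\{\Re\lambda:\lambda\in\Sigma\},\qquad \inf\emptyset=\infty.
\]

\begin{thm}[Optimal rate of convergence]\label{th:main}
  For every $a\geq0$ and every $H$, the process has a unique invariant law
  $\mu$, and $\gamma>0$. If $\Sigma\neq\emptyset$, there is an integer $r\geq0$
  such that the following holds with $\eps(t)=(1+t)^re^{-\gamma t}$. Let $d$ be
  the total variation distance or $W_p$ with $1\leq p<\infty$. Then
  \begin{equation}\label{eq:main}
    c\,\eps(t)\leq\sup_\nu d(\nu P_t,\mu)\leq C\,\eps(t),\qquad t\geq1,
  \end{equation}
  where the supremum runs over all initial laws. Moreover, for laws $\nu,\nu'$
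  with finite mean,
  \begin{equation}\label{eq:contraction}
    W_1(\nu P_t,\nu'P_t)\leq C\,\eps(t)\,W_1(\nu,\nu'),\qquad t\geq0.
  \end{equation}
  If $\Sigma=\emptyset$, the upper bounds hold with $\eps(t)=e^{-Kt}$ for every
  $K>0$.
\end{thm}

The next result describes $\gamma$ and $r$ directly in terms of $a$ and $H$.

\begin{thm}[Equations for the rate]\label{th:formula}
  \leavevmode
  \begin{enumerate}
  \item The continued fraction
    \[
      \Phi(z)=\cfrac{1}{z+a\kappa_1+\cfrac{2\kappa_1}{z+a\kappa_2+
          \cfrac{3\kappa_2}{z+a\kappa_3+\cdots}}}
    \]
    converges for $z>0$ and extends meromorphically to $\dC$. Its set of poles
    is $-\Sigma$, and $r+1$ is the largest order of a pole on the line
    $\Re z=-\gamma$.
  \item Assume that $\dE[(1-Q)^{-1}]<\infty$, as is the case for a Dirac mass.
    Let $w_h(z)=(z+a)e^{\lambda(1-h)z-\Lambda(z)+\Lambda(hz)}$. Then
    $\Sigma\cup\{0\}$ is the set of zeros of the entire function
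    \[
      D(\lambda)=1+\sum_{n\geq1}(-1)^n\,\dE\int_{(0,\infty)^n}
      \prod_{i=1}^{n-1}\ind_{\{z_{i+1}<Q_iz_i\}}\prod_{i=1}^nw_{Q_i}(z_i)\,dz.
    \]
    This set is infinite, and in particular $\gamma<\infty$.
  \end{enumerate}
\end{thm}

\begin{thm}[Explicit rates]\label{th:explicit}
  Let
  \[
    \gamma_0=\sqrt{a^2\kappa^2+\tfrac{9}{16}\kappa}\quad\text{in general},
    \qquad \gamma_0=\tfrac32\quad\text{for the real TCP process}.
  \]
  Then $\gamma\geq\gamma_0$, and the upper bounds in \eqref{eq:main} and
  \eqref{eq:contraction} hold with $e^{-\gamma_0t}$ in place of $\eps(t)$.
\end{thm}

Thus the rate $a\kappa$ of \cite{CMP} is never the optimal one. On the other
hand, the estimate of \cite{CMP} has prefactor $1$, while our constants $c$ and
$C$ are not explicit.

\subsubsection*{Open questions and further remarks}

If $H=\delta_0$, then
$D(\lambda)=-\lambda\int_0^\infty e^{(\lambda-a)z-z^2/2}\,dz$. Hence
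$\lambda\in\Sigma$ if and only if $\mathrm{erfc}((a-\lambda)/\sqrt2)=0$. The
first zeros of $\mathrm{erfc}$ are $-1.3548\ldots\pm1.9914\ldots i$
\cite[\S7.13]{DLMF}, so $\gamma\leq a+1.92$. The general value of $\gamma_0$
therefore cannot be multiplied by $2.75$, and in this example
$\gamma/\gamma_0\to1$ as $a\to\infty$. We have not found the best constant in
the inequality $\gamma\geq c\sqrt\kappa$ for $a=0$. It lies between $0.75$ and
$1.92$, and we expect $H=\delta_0$ to be extremal.

For the real TCP process, $w_{1/2}(z)=ze^{\lambda z/2-3z^2/8}$. A rough
evaluation of the first terms of $D$ gives a real zero near $1.87$. This value
is not certified, and we do not prove that the leading zero is real.

The case $\Sigma=\emptyset$ does occur. If $a=0$ and $H$ is uniform,
differentiating $Lf=-\lambda f$ gives $f''=(x-\lambda)f'$, whose bounded
solutions are constant. We do not know whether there is another example.

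\section{Moments of the process}\label{se:moments}

We start with the Riccati argument of \cite{CMP} and \cite[Lemma 2.1]{BCGMZ},
written for a general $H$.

\begin{lem}[Uniform moments]\label{le:mom}
  For all $n\geq1$, $t>0$ and $x\geq0$, one has
  $(\dE_xX_t^n)^{1/n}\leq\sqrt{n/\kappa}+n/(\kappa t)$. In particular
  $\sup_{x\geq0,\,t\geq1}\dE_xe^{sX_t}<\infty$ for some $s>0$.
\end{lem}

\begin{proof}
  We have
  \begin{equation}\label{eq:rec}
    Lx^n=nx^{n-1}-a\kappa_nx^n-\kappa_nx^{n+1}.
  \end{equation}
  Since $\kappa_n\geq\kappa$, Jensen's inequality shows that
  $\beta=(\dE_xX_t^n)^{1/n}$ satisfies $\beta'\leq1-\kappa\beta^2/n$. The stated
  bound is a supersolution which is infinite at $t=0$.
\end{proof}

The rest of this section proves the following estimate.

\begin{prop}[Decay of moments]\label{pr:mom}
  Let $\gamma_0$ be as in Theorem \ref{th:explicit}. For all $x,y\geq0$ and
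  every integer $n\geq1$, one has
  $\dE_xX_t^n-\dE_yX_t^n=O(e^{-\gamma_0t})$ as $t\to\infty$.
\end{prop}

\subsection{A quadratic functional}

In this subsection $H$ may be any nonzero finite measure on $[0,1)$. Put
$\eta=1-h$ and $b_{k,n}=\binom nkh^k\eta^{n-k}$. Fix $x,y\geq0$ and $\theta>0$,
and let
\[
  M_n(t)=\dE_x(\theta-X_t)^n-\dE_y(\theta-X_t)^n,\qquad\text{so that } M_0=0.
\]
Writing $\theta-hz=h(\theta-z)+\eta\theta$ and $z+a=\theta+a-(\theta-z)$, we get
\[
  M_n'=-nM_{n-1}+\kappa_nM_{n+1}+\int\Big[\sum_{k=1}^n\theta^{n-k}
  \big((\theta+a)b_{k,n}-\theta b_{k-1,n}\big)M_k-(\theta+a)M_n\Big]H(dh).
\]
Given numbers $\ell_k\geq1$, define
\[
  c_1=1,\qquad c_{k+1}=\frac{\kappa_k}{(k+1)\ell_k}\,c_k,\qquad
  u_n=\sqrt{c_n}\,M_n,\qquad \cE(t)=\sum_{n\geq1}u_n(t)^2.
\]
Here $c_n\leq C^n/n!$ and $|M_n(t)|\leq2(\theta+x+y+t)^n$, so the series below
converge absolutely, locally uniformly in $t$. By the choice of the weights,
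\[
  \sum_nc_nM_n(\kappa_nM_{n+1}-nM_{n-1})
  =\sum_k(k+1)(\ell_k-1)c_{k+1}M_kM_{k+1}.
\]
It follows that
\begin{equation}\label{eq:energy}
  \frac{\cE'}2=-\sum_n(\theta d_n+a\kappa_n)u_n^2
  +\sum_{1\leq k<n}\sqrt{\frac{c_n}{c_k}}
  \Big(t_{k,n}+a\theta^{n-k}\!\int b_{k,n}\,dH\Big)u_ku_n,
\end{equation}
where
\[
  d_n=\int(1-h^n+nh^{n-1}\eta)\,dH,\qquad
  t_{k,n}=\theta^{n-k+1}\!\int(b_{k,n}-b_{k-1,n})\,dH
  +n(\ell_k-1)\ind_{\{n=k+1\}}.
\]
The powers of $\theta-z$ span the polynomials. To prove Proposition
\ref{pr:mom}, it is thus enough to choose $\theta$ and $(\ell_k)$ so that
$\cE'\leq-2\gamma_0\cE$.

\subsection{The general TCP process}

We need two inequalities for a fixed $h\in[0,1)$. By continuity and truncation,
it suffices to prove them for $h>0$ and for finitely supported sequences
$u_n\geq0$.

\begin{lem}\label{le:dirichlet}
  For $0\leq\tau<1$,
  \[
    \sum_{1\leq k\leq n}\tau^{n-k}\sqrt{k/n}\;b_{k,n}u_ku_n
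    \leq\big(1-\eta\sqrt{1-\tau^2}\big)\sum_nu_n^2.
  \]
\end{lem}

\begin{proof}
  Let $f(z)=\sum u_nz^n/\sqrt n$, so that $\pi\sum u_n^2$ is the integral of
  $|f'|^2$ over the unit disc. Up to an additive constant,
  $f(hz+\eta\tau)=\sum v_kz^k/\sqrt k$, where
  $v_k=\sum_{n\geq k}\tau^{n-k}\sqrt{k/n}\,b_{k,n}u_n$. Hence $\pi\sum v_k^2$ is
  the integral of $|f'|^2$ over the disc of center $\eta\tau$ and radius $h$.
  This disc is the image of $\{|z|<s\}$ under an automorphism of the unit disc,
  where $s\in(0,1)$ solves $s+1/s=(1+h^2-\eta^2\tau^2)/h$. The Dirichlet
  integral is conformally invariant, and a Taylor expansion then gives
  $\sum v_k^2\leq s^2\sum u_n^2$. Finally $s\geq h$, so
  $(1-s)^2=s\eta^2(1-\tau^2)/h\geq\eta^2(1-\tau^2)$. The Cauchy--Schwarz
  inequality concludes.
\end{proof}

\begin{lem}\label{le:binomial}
  With $[n]=(1-h^n)/\eta$,
  \[
    \sum_{1\leq k<n}2^{-\frac{n-k}2}\sqrt{\frac kn}\,
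    \Big|\frac{b_{k,n}-b_{k-1,n}}{\eta}+nh^{k-1}\ind_{\{n=k+1\}}\Big|u_ku_n
    \leq\sum_n\Big([n]+nh^{n-1}-\frac34\Big)u_n^2.
  \]
\end{lem}

\begin{proof}
  Put $m=n-k$. The coefficient of $u_ku_n$ is $\pi_{k,n}|\xi_{k,n}|$, where
  \[
    \pi_{k,n}=\binom{n-1}{m}h^{k-1}\eta^{m-1},\qquad
    \xi_{k,n}=2^{-m/2}\sqrt{\frac nk}\Big(h-\frac{k\eta}{m+1}+\ind_{\{m=1\}}\Big).
  \]
  Note that $\sum_{k<n}\pi_{k,n}=[n-1]$ and $[n]=[n-1]+h^{n-1}$. Let
  $\omega=(1+3h)/2$. We bound $|\xi|u_ku_n$ by $u_n^2/4+\xi^2u_k^2$ if $m\geq2$,
  and by $\omega u_n^2/2+\xi^2u_k^2/(2\omega)$ if $m=1$. The right-hand side of
  the lemma minus its left-hand side is then at least $\sum_kh^{k-1}C_ku_k^2$,
  with
  \[
    C_k=\frac34\,\frac{h^{2-k}-1}{\eta}+\frac{k+7}4
    -\frac{k+1}{4\omega}\Big(\omega-\frac{(k-1)\eta}2\Big)^2-S_k,
  \]
  \[
    S_k=\sum_{m\geq2}2^{-m}B_m\eta^{m-1}\Big(h-\frac{k\eta}{m+1}\Big)^2,
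    \qquad B_m=\binom{k+m}m.
  \]
  We show that $C_k\geq0$ by expanding in powers of $\eta$. First,
  $(h^{2-k}-1)/\eta=\sum_{i\geq1}\binom{k-3+i}i\eta^{i-1}$. Second, since
  $\omega=2-3\eta/2\geq1/2$,
  \[
    \frac1{4\omega}\Big(\omega-\frac{(k-1)\eta}2\Big)^2
    \leq\frac12-\frac{(2k+1)\eta}8+\frac{(k-1)^2\eta^2}8.
  \]
  Third, $h-k\eta/(m+1)=1-\eta B_{m+1}/B_m$ and
  $B_{i-1}^2/B_{i-2}=B_i\big(1+\frac k{(i-1)(k+i)}\big)$. Expanding the square
  in $S_k$ therefore gives
  \[
    S_k\leq\frac{B_2}4\,\eta-\frac{3B_3}8\,\eta^2+\sum_{i\geq4}s_{k,i}\eta^{i-1},
    \qquad s_{k,i}=2^{-i}B_i\Big(1+\frac{4k}{3(k+i)}\Big).
  \]
  Altogether,
  \[
    C_k\geq\frac{2k-1}4+\frac{(k-1)(4k-5)}8\,\eta+\frac{k^3+2k^2+17k+4}{16}\,\eta^2
    -\sum_{i\geq4}\Big(s_{k,i}-\frac34\binom{k-3+i}i\Big)\eta^{i-1}.
  \]
  The first three coefficients are nonnegative; call their sum $\alpha_k$. Then
  $C_k\geq(\alpha_k-\beta_k)\eta^2$, where
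  $\beta_k=\sum_{i\geq4}\big(s_{k,i}-\frac34\binom{k-3+i}i\big)_+$.

  For $k=1,2$ one has $\beta_k=\sum_{i\geq4}s_{k,i}$, which is summed exactly.
  For $k\geq3$,
  \[
    s_{k,i}\Big/\binom{k-3+i}i
    =2^{-i}\Big(\frac73+\frac ik\Big)\Big(1+\frac i{k-1}\Big)\Big(1+\frac i{k-2}\Big).
  \]
  This ratio decreases in $k$, and also in $i\geq4$ because $(5/4)^3<2$. It is
  below $3/4$ at $(k,i)=(3,9)$, $(4,6)$, $(5,5)$ and $(6,4)$. So $\beta_3$,
  $\beta_4$, $\beta_5$ have at most five, two and one nonzero terms, and
  $\beta_k=0$ for $k\geq6$. The remaining values are
  \[
    \begin{array}{c|ccccc}
      k&1&2&3&4&5\\\hline
      \alpha_k&7/4&9/2&37/4&131/8&105/4\\
      \beta_k&11/12&15/4&<6.5&<5.4&<2.5
    \end{array}
  \]
  and $\alpha_k\geq\beta_k$ in every case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:mom} in the general case]
  The process $\sqrt\kappa\,X_{t/\sqrt\kappa}$ has generator \eqref{eq:L} with
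  $a\sqrt\kappa$ and $H/\kappa$ in place of $a$ and $H$. We may thus assume that
  $\bar H(dh)=\eta H(dh)$ is a probability measure, and we must obtain the rate
  $\sqrt{a^2+9/16}$. Take $\theta\in(0,1]$ and
  \[
    \ell_k=1+\theta^2\int h^{k-1}\,\bar H(dh).
  \]
  By convexity, $[k]/k\leq(1+h^{k-1})/2\leq(1+\theta^2h^{k-1})/(1+\theta^2)$.
  Integrating against $\bar H$ gives $\kappa_k/\ell_k\leq k/(1+\theta^2)$, and
  hence
  \[
    \theta^{n-k}\sqrt{c_n/c_k}\leq\tau^{n-k}\sqrt{k/n},\qquad
    \tau=\frac{\theta}{\sqrt{1+\theta^2}}\leq\frac1{\sqrt2}.
  \]
  Moreover $d_n=\int([n]+nh^{n-1})\,d\bar H$ and
  \[
    t_{k,n}=\theta^{n-k+1}\int\Big(\frac{b_{k,n}-b_{k-1,n}}\eta
    +nh^{k-1}\ind_{\{n=k+1\}}\Big)d\bar H.
  \]
  In \eqref{eq:energy}, apply Lemma \ref{le:dirichlet} to the terms containing
  $a$ and Lemma \ref{le:binomial} to the others, with the sequence $|u_n|$.
  Since $1-\tau^2\geq1-\theta^2$, we get
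  \[
    \cE'\leq-2\Big(\tfrac34\theta+a\sqrt{1-\theta^2}\Big)\cE.
  \]
  The choice $\theta=\frac34(a^2+9/16)^{-1/2}$ gives the required rate.
\end{proof}

\subsection{The real TCP process}

\begin{proof}[Proof of Proposition \ref{pr:mom} for $a=0$ and $H=\delta_{1/2}$]
  Take $\theta=2$, $\ell_1=1$ and $\ell_k=1+(k-2)2^{-k}$ for $k\geq2$. Let
  $q_k=\kappa_k/\ell_k\leq1$, so that $q_1=1/2$, $q_2=3/4$ and $q_3=7/9$. Put
  $j=n-k+1$ and $T_{k,n}=t_{k,n}\sqrt{c_n/c_k}$. The choice of $\ell_k$ makes
  $T_{k,k+1}=0$ for $k\geq2$. In all other cases,
  \[
    T_{k,n}^2=Y_{k,j}\,q_k\cdots q_{n-1},\qquad
    Y_{k,j}=\frac{4^{1-k}(j-k)^2(k+j-1)!}{k!\,j!^2}.
  \]
  Let $\delta_n=2d_n-\frac32=\frac12+(n-1)2^{1-n}$. Then $\delta_1=1/2$,
  $\delta_2=\delta_3=1$, $\delta_4=7/8$, and $\delta_n\geq1/2$ for all $n$. By
  \eqref{eq:energy}, it is enough to prove that
  $\sum_{k<n}|T_{k,n}u_ku_n|\leq\sum\delta_nu_n^2$.

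  Set $\sigma_k=\sum_{n>k}T_{k,n}^2/(\delta_k\delta_n)$. We have
  $Y_{1,j}=(j-1)^2/j!$ and $Y_{2,j}=(j-2)^2(j+1)/(8\,j!)$, whence
  \[
    \sum_{j\geq5}Y_{1,j}=e-\frac{61}{24},\qquad
    \sum_{j\geq3}Y_{2,j}=\frac{3e-6}8=0.2693\ldots
  \]
  The first two moments of the negative binomial law give
  $\sum_{k\geq0}Y_{k,j}=\frac{16}9(j+1)(4/3)^j/j!$. Removing the terms $k=0,1$
  and summing over $j\geq3$, we find
  \[
    \sum_{k\geq2,\,j\geq3}Y_{k,j}
    =\frac{16}{27}\big(7e^{4/3}-19\big)-5e+\frac{19}2=0.3860\ldots
  \]
  Since $q_1q_2q_3=7/24$ and $q_2q_3=7/12$, it follows that
  \[
    \sigma_1\leq2\Big(\frac14+\frac14+\frac18+\frac7{12}\Big(e-\frac{61}{24}\Big)\Big)<1.46,
    \qquad \sigma_2\leq\frac76\cdot\frac{3e-6}8<0.315,
  \]
  and $\sum_{k\geq3}\sigma_k\leq4(0.3861-0.2693)<0.47$. Let
  $v^2=\delta_1u_1^2$ and $w^2=\sum_{n\geq2}\delta_nu_n^2$, with $v,w\geq0$. By
  the Cauchy--Schwarz inequality,
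  \[
    \sum_{k<n}|T_{k,n}u_ku_n|
    \leq\sqrt{\sigma_1}\,vw+\Big(\frac12\sum_{k\geq2}\sigma_k\Big)^{1/2}w^2
    \leq v^2+(0.365+0.627)w^2\leq v^2+w^2.\qedhere
  \]
\end{proof}

\section{Transition semigroup}\label{se:semigroup}

From now on $H$ is again a probability measure. A bounded complex kernel $U$ acts
on measures by $m\mapsto mU$, with operator norm $\sup_x\|U(x,\cdot)\|$. These
kernels form a closed subalgebra of the bounded operators on complex measures.

\subsection{Spectral expansion}

Write $P_t=N_t+A_t$, where
$N_t(x,\cdot)=e^{\Lambda(x)-\Lambda(x+t)}\delta_{x+t}$ accounts for the paths
without jump. Note that $\|N_t\|\leq e^{-t^2/2}$.

\begin{lem}\label{le:compact}
  The measures $A_t(x,\cdot)$ are absolutely continuous, and they depend
  continuously on $x$ in total variation. The essential spectral radius of $P_1$
  is zero.
\end{lem}

\begin{proof}
  Suppose that there are $n\geq1$ jumps before time $t$, from positions $z_i$
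  and with factors $h_i$. The final position is $y=x+t-\sum(1-h_i)z_i$. With
  respect to $H^{\otimes n}(dh)\,dz$, such a path has density
  \[
    e^{\Lambda(x)-\Lambda(y)}\prod_{i=1}^n(z_i+a)e^{\Lambda(h_iz_i)-\Lambda(z_i)}
    \quad\text{on}\quad\{x<z_1,\ h_iz_i<z_{i+1}\ (i<n),\ h_nz_n<y\}.
  \]
  As $h_1<1$, we may use $y$ as a variable in place of $z_1$. This shows
  absolute continuity. For any $x_0$, the resulting density of
  $(n,h,y,z_2,\ldots,z_n)$ is continuous in $x$ at $x_0$ almost everywhere,
  since for fixed $n$ and $h$ the exceptional points lie in finitely many
  hyperplanes. Its total mass $1-e^{\Lambda(x)-\Lambda(x+t)}$ is continuous too.
  Scheff\'e's lemma gives the continuity in total variation.

  Consequently $\ind_{[0,R]}A_t$ is a compact operator for each $R$. By Lemma
  \ref{le:mom},
  \[
    \|P_{1+t}-P_1\ind_{[0,R]}A_t\|\leq e^{-t^2/2}+C/R.
  \]
  So $P_{1+n}$ is within $e^{-n^2/2}$ of the compact operators. Taking $n$-th
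  roots proves the last claim.
\end{proof}

For $K>0$, let $\Pi_K$ be the spectral projection of $P_1$ associated with
$\{|z|\geq e^{-K}\}$. Its range $E_K$ has finite dimension by Lemma
\ref{le:compact}. By Runge's theorem, $\Pi_K$ is a norm limit of polynomials in
$P_1$. It is therefore a kernel, and it commutes with every $P_t$. The map
$t\mapsto mP_tf$ is continuous for bounded continuous $f$, so $P_t=e^{-t\Gamma}$
on $E_K$ for some matrix $\Gamma$. Its eigenvalues $\lambda$, which we call
\emph{exponents}, satisfy $0\leq\Re\lambda\leq K$. The Jordan decomposition of
$\Gamma$ gives
\begin{equation}\label{eq:expansion}
  P_t=\sum_{\Re\lambda\leq K}\ \sum_{j=0}^{r_\lambda}t^je^{-\lambda t}U_{\lambda,j}+R_t,
  \qquad R_t=(I-\Pi_K)P_t,\qquad\|R_t\|\leq Ce^{-Kt}.
\end{equation}
The kernels $U_{\lambda,j}$ have their range in $E_K$ and do not depend on
$K\geq\Re\lambda$. The top kernel $U_\lambda=U_{\lambda,r_\lambda}$ is nonzero,
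and
\begin{equation}\label{eq:top}
  P_tU_\lambda=U_\lambda P_t=e^{-\lambda t}U_\lambda.
\end{equation}
Since $P_t1=1$, the measures $U_{\lambda,j}(x,\cdot)$ have mass zero when
$\lambda\neq0$. Since $R_t=R_{t-1}P_1$ for $t\geq1$, Lemma \ref{le:mom} shows
that all moments of $|R_t(x,\cdot)|$ are $O(e^{-Kt})$.

\begin{lem}\label{le:eigen}
  Every $m\in E_K$ is absolutely continuous, and $|m|$ has an exponential
  moment. As $K$ varies, the exponents are exactly the points of
  $\Sigma\cup\{0\}$. For bounded Borel $\psi$, the function $f=U_\lambda\psi$ is
  $C^1$ and solves $Lf=-\lambda f$.
\end{lem}

\begin{proof}
  Write $m=m_tP_t$, where $m_t=me^{t\Gamma}$ satisfies
  $\|m_t\|\leq Ce^{(K+1)t}\|m\|$. The case $t=1$ and Lemma \ref{le:mom} give the
  exponential moment. Since $\|m_tN_t\|\to0$, the measure $m$ is the limit of
  the absolutely continuous measures $m_tA_t$.

  Likewise, \eqref{eq:top} shows that $f$ is the uniform limit of the continuous
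  functions $e^{\lambda t}A_tf$. As $t\downarrow0$,
  \[
    e^{-\lambda t}f(x)=P_tf(x)=f(x+t)+t(x+a)(\dE f(Qx)-f(x))+o(t).
  \]
  So $f$ has a continuous right derivative. Hence it is $C^1$, and
  $Lf=-\lambda f$. Conversely, a nonzero bounded $C^1$ solution satisfies
  $P_tf=e^{-\lambda t}f$ by Dynkin's formula. Then \eqref{eq:expansion} with
  $K>\Re\lambda$ forces $\lambda$ to be an exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in total variation, and of its
  lower bounds]
  Take $K>\gamma_0$. Let $\lambda$ be an exponent such that
  $t^{r_\lambda}e^{-\lambda t}$ is not $O(e^{-\gamma_0t})$. Test
  \eqref{eq:expansion} against monomials and compare with Proposition
  \ref{pr:mom}. This shows that $U_\lambda(x,\cdot)$ and $U_\lambda(y,\cdot)$
  have the same moments, for all $x$ and $y$. They are therefore equal, by Lemma
  \ref{le:eigen}. Thus $P_tU_\lambda=U_\lambda$, and $\lambda=0$ by
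  \eqref{eq:top}.

  The semigroup is bounded, so $r_0=0$. We have just seen that $U_0(x,\cdot)$ is
  a measure $\mu$ which does not depend on $x$. Hence $\nu P_t\to\mu$ for every
  law $\nu$, and $\mu$ is the unique invariant law. If $\Sigma=\emptyset$, the
  total variation bound is \eqref{eq:expansion}. Otherwise $\gamma$ is attained,
  and we set $r=\max\{r_\lambda:\Re\lambda=\gamma\}$. The previous paragraph
  gives
  \begin{equation}\label{eq:gamma0}
    \eps(t)=O(e^{-\gamma_0t}),
  \end{equation}
  and \eqref{eq:expansion} with $K>\gamma$ gives
  $\|\nu P_t-\mu\|\leq C\eps(t)$ for all $t\geq0$.

  For the lower bounds, choose $\lambda$ with $\Re\lambda=\gamma$ and
  $r_\lambda=r$. Choose $x$ and a bounded Lipschitz function $f$ with
  $U_\lambda f(x)\neq0$. The measure $m=U_{\lambda,0}(x,\cdot)$ has mass zero,
  and $mP_tf=e^{-\lambda t}\sum_jt^jU_{\lambda,j}f(x)$. For large $t$ we obtain
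  \[
    c\,\eps(t)\leq|mP_tf|\leq\|m\|\sup_y|P_tf(y)-\mu f|.
  \]
  This gives the lower bound for large $t$ in total variation and in $W_1$,
  hence in every $W_p$. It extends to $t\geq1$ because the supremum in
  \eqref{eq:main} is nonincreasing in $t$.
\end{proof}

\subsection{Wasserstein distances}

Interpolating between total variation and moments would lose a factor $p$ in the
rate. To avoid this loss, we compare the measures of $E_K$ with $\mu$. Let $F$ be
the distribution function of $\mu$ and let $g$ be its density, which exists by
Lemma \ref{le:eigen}. For $u\in[0,1]$, write $\bar u=\min(u,1-u)$.

\begin{lem}\label{le:cheeger}
  Almost everywhere on $(0,\infty)$, one has $g>0$ and $g\geq c\min(F,1-F)$.
\end{lem}

\begin{proof}
  The identity $\mu(Lf)=0$, applied to functions with $f'$ continuous and
  compactly supported, gives
  \begin{equation}\label{eq:flux}
    g(y)=\int_{z>y}(z+a)\,\dP(Qz\leq y)\,\mu(dz)\qquad\text{for a.e. }y.
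  \end{equation}
  If the support of $\mu$ had a positive minimum $y_0$, then \eqref{eq:flux}
  would give $Qz\geq y_0$ almost surely for $\mu$-almost every $z$. This is
  impossible since $Q<1$. So $F>0$ on $(0,\infty)$. Next,
  $\mu=\mu P_s\geq\mu N_s$ for every $s$. Hence $g(y)\geq e^{-\Lambda(y)}g(x)$
  for almost every pair $x<y$, and so $yg(y)\geq e^{-\Lambda(y)}F(y)$. This
  proves that $g>0$, and it proves the second claim for $y\leq\sqrt{2/\kappa}$.

  Finally, integrate \eqref{eq:flux} over $(y,\infty)$ and use
  $z-\max(Qz,y)\geq(1-Q)z-y\ind_{\{Qz\leq y\}}$. We get
  \[
    1-F(y)=\int_{z>y}(z+a)\,\dE[z-\max(Qz,y)]\,\mu(dz)
    \geq\kappa y^2(1-F(y))-yg(y).
  \]
  Thus $g(y)\geq(\kappa y-1/y)(1-F(y))$, which settles the case
  $y\geq\sqrt{2/\kappa}$.
\end{proof}

\begin{lem}\label{le:holder}
  Let $K>0$ and $q>1$. There is $C$ such that
  $|m(B)|\leq C\|m\|\,\mu(B)^{1-1/q}$ for every $m\in E_K$ and every Borel set
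  $B$.
\end{lem}

\begin{proof}
  Let $K'=q(K+1)$. Since $g>0$, the measures $\psi\mu$ with $\psi$ bounded are
  dense in the space of absolutely continuous measures, which contains $E_{K'}$.
  As $E_{K'}$ has finite dimension, $\Pi_{K'}$ maps these measures onto
  $E_{K'}$, and we may fix a linear right inverse. Given $m\in E_K$ with
  $\|m\|\leq1$ and $t\geq0$, we obtain $\psi_t$ such that
  \[
    (\psi_t\mu)\Pi_{K'}=me^{t\Gamma},\qquad\|\psi_t\|_\infty\leq Ce^{(K+1)t}.
  \]
  Then $\|m-(\psi_t\mu)P_t\|\leq Ce^{(K+1-K')t}$, by \eqref{eq:expansion} at
  level $K'$. The invariance of $\mu$ gives
  $|(\psi_t\mu)P_t|\leq\|\psi_t\|_\infty\,\mu$. Hence
  \[
    |m(B)|\leq Ce^{(K+1)t}\big(\mu(B)+e^{-K't}\big).
  \]
  Choose $t$ with $e^{-K't}=\mu(B)$, or let $t\to\infty$ if $\mu(B)=0$.
\end{proof}

\begin{proof}[Proof of the upper bound \eqref{eq:main} for $W_p$]
  Let $q=2p$, $t\geq1$ and $\eps=\eps(t)$. Take $K$ so large that
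  $e^{-Kt}\leq\eps(t)^q$ for all $t\geq1$. By \eqref{eq:expansion},
  $\nu P_t-\mu$ is the sum of $\nu R_t$ and of a measure in $E_K$ with mass zero
  and norm at most $C\eps$. Let $G$ be the distribution function of $\nu P_t$.
  Lemma \ref{le:holder}, applied to $[0,y]$ and to its complement, provides
  $C_1\geq1$ such that
  \[
    |G(F^{-1}(v))-v|\leq C_1\eps\,\bar v^{\,1-1/q}
    \qquad\text{whenever }\bar v\geq\eps^q.
  \]
  Suppose that $\bar u\geq(6C_1\eps)^q$, and put
  $\Delta=3C_1\eps\,\bar u^{\,1-1/q}\leq\bar u/2$. Every
  $v\in[u-\Delta,u+\Delta]$ satisfies $\bar u/2\leq\bar v\leq3\bar u/2$. The
  last display thus gives
  \[
    G(F^{-1}(u-\Delta))<u<G(F^{-1}(u+\Delta)).
  \]
  So $G^{-1}(u)$, like $F^{-1}(u)$, lies between $F^{-1}(u-\Delta)$ and
  $F^{-1}(u+\Delta)$. By Lemma \ref{le:cheeger},
  \[
    |G^{-1}(u)-F^{-1}(u)|\leq C\Delta/\bar u\leq C\eps\,\bar u^{\,-1/(2p)}.
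  \]
  These values of $u$ contribute at most $C\eps^p$ to $W_p^p$. The other values
  form a set of measure at most $C\eps^{2p}$. By the Cauchy--Schwarz inequality
  and Lemma \ref{le:mom}, they also contribute at most $C\eps^p$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:contraction} and of Theorem \ref{th:explicit}]
  We use the coupling $(X,Y)$ of \cite{CMP}. From $x\geq y$, both components
  jump with a common factor at rate $y+a$, and the upper one jumps alone at rate
  $x-y$. Its generator maps $|x-y|$ to
  \[
    (x-y)\big(\dE|Qx-y|-(x-y)\big)-\kappa(y+a)(x-y)\leq0,
  \]
  because $|Qx-y|\leq(1-Q)y+Q(x-y)$. So $W_1$ does not increase, which gives
  \eqref{eq:contraction} for $t\leq3$.

  Let $f$ be $C^1$ with $|f'|\leq1$, and let $f_t=P_tf$. For $t\geq1$,
  \eqref{eq:main} gives $\osc f_t\leq C\eps(t)$. Since
  $|Lf(x)|\leq1+x(x+a)$, the function $P_1Lf$ is bounded by a constant, and its
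  $\mu$-mean is zero. The total variation bound then gives
  $\|P_tLf\|_\infty\leq C\eps(t)$ for $t\geq1$. For $t\geq2$ and $0<s\leq1$, the
  Markov property and Dynkin's formula yield
  \[
    |f_t(x)-f_{t-s}(x+s)|\leq s(x+1+a)\osc f_{t-s},\qquad
    \|f_t-f_{t-s}\|_\infty\leq Cs\,\eps(t).
  \]
  Therefore $|f_t(x)-f_t(y)|\leq C\eps(t)(1+x+y)|x-y|$ for all $x$ and $y$.

  Now run the coupling from $(x,y)$ for one unit of time. Until a component
  jumps alone, the distance is at most $|x-y|$. Such a jump therefore occurs
  with probability at most $|x-y|$, and
  \[
    |f_{t+1}(x)-f_{t+1}(y)|\leq|x-y|\big(C\eps(t)\,\dE(1+X_1+Y_1)+\osc f_t\big)
    \leq C\eps(t)|x-y|,
  \]
  by Lemma \ref{le:mom}. Kantorovich duality gives \eqref{eq:contraction}, and
  the proof of Theorem \ref{th:main} is complete. Theorem \ref{th:explicit}
  follows from \eqref{eq:gamma0}.
\end{proof}

\subsection{Location of the spectrum}

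\begin{proof}[Proof of Theorem \ref{th:formula}, part 1]
  For $z>0$, let $\hat m_n(z)=\int_0^\infty e^{-zt}\dE_0X_t^n\,dt$ and
  $\rho_n=\hat m_n/\hat m_{n-1}>0$. By \eqref{eq:rec},
  \[
    \rho_n=\frac{n}{z+a\kappa_n+\kappa_n\rho_{n+1}},\qquad n\geq1.
  \]
  So $\rho_1=z\hat m_1$ lies between any two consecutive convergents of $\Phi$.
  By the Seidel--Stern criterion \cite{JT}, a continued fraction with positive
  partial numerators $x_n$ and partial denominators $y_n$ converges as soon as
  $\sum(y_ny_{n+1}/x_{n+1})^{1/2}=\infty$. Here $y_n\geq z$ and $x_n\leq n$.
  Hence $\Phi=z\hat m_1$.

  Taking Laplace transforms in \eqref{eq:expansion} shows that $\Phi$ extends
  meromorphically to $\dC$, with all its poles in $-\Sigma$. It also shows that
  $-\lambda\in-\Sigma$ is a pole of order $r_\lambda+1$ provided that
  $m=U_\lambda(0,\cdot)$ has a nonzero first moment. Let us check this.

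  By Gronwall's lemma, a solution of $Lf=-\lambda f$ with $f(0)=0$ vanishes
  identically. So $m=0$ would give $U_\lambda=0$ by Lemma \ref{le:eigen}, and
  thus $m\neq0$. By \eqref{eq:top} and \eqref{eq:rec}, the moments $m_n$ of $m$
  satisfy
  \[
    m_0=0,\qquad\kappa_nm_{n+1}=(\lambda-a\kappa_n)m_n+nm_{n-1}\quad(n\geq1).
  \]
  If $m_1=0$, then all of them vanish. This is impossible, since $m\neq0$ has an
  exponential moment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}, part 2]
  On the domain of integration, the intervals $(Q_iz_i,z_i)$ are disjoint. Let
  $S$ be their total length and let $S'=\sum(\Lambda(z_i)-\Lambda(Q_iz_i))$.
  Then $S'\geq S^2/2$, so $|\lambda|S\leq|\lambda|^2+S'/2$. Moreover the $z_i$
  decrease, and $\Lambda(z)-\Lambda(hz)\geq(1-h)\Lambda(z)$. The $n$-th term of
  $D$ is therefore bounded in modulus by $e^{|\lambda|^2}J^n/n!$, where
  \[
    J=\dE\int_0^\infty(z+a)e^{-(1-Q)\Lambda(z)/2}\,dz=2\,\dE\frac1{1-Q}.
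  \]
  So $D$ is entire, of order at most $2$.

  Put $\Psi(x)=e^{\lambda x-\Lambda(x)}f(x)$. The problem $Lf=-\lambda f$,
  $f(0)=1$ is equivalent to
  \[
    \Psi(x)=1-\int_0^x\dE[w_Q(z)\Psi(Qz)]\,dz.
  \]
  Its unique solution, obtained by iteration, is the series $D$ restricted to
  $z_1<x$. Hence $\Psi$ is bounded and tends to $D(\lambda)$ at infinity. If $f$
  is bounded, then $D(\lambda)=0$.

  Conversely, assume that $D(\lambda)=0$, so that
  $\Psi(x)=\int_x^\infty\dE[w_Q(z)\Psi(Qz)]\,dz$. The function
  $V(x)=2-(1+x)^{-1/2}$ is concave, so
  $LV(x)\leq\frac12-\frac12\kappa x^2(1+x)^{-3/2}$. Choose $R$ such that
  $LV\leq-|\lambda|V$ on $[R,\infty)$ and $\int_R^\infty\dE|w_Q|\leq1/2$. Then
  $\tilde V(x)=e^{x\Re\lambda-\Lambda(x)}V(x)$ satisfies
  \[
    \tilde V(x)\geq\int_x^\infty\dE\big[|w_Q(z)|\tilde V(Qz)\big]\,dz,
    \qquad x\geq R.
  \]
  Let $C=\max_{[0,R]}|f|$. The bounded function $Z=(|\Psi|-C\tilde V)_+$
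  vanishes on $[0,R]$ and satisfies $Z\leq\frac12\sup Z$ on $[R,\infty)$. So
  $Z=0$, and $|f|\leq2C$.

  Finally $D(0)=0$, while $D(\lambda)\to1$ as $\lambda\to-\infty$ by dominated
  convergence. If $D$ had finitely many zeros, Hadamard's theorem would give
  $D=Pe^{\tilde P}$ for two polynomials $P$ and $\tilde P$. The limit at
  $-\infty$ would then force $P$ to be constant, which contradicts $D(0)=0$.
\end{proof}

\end{document}
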